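\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Goal}{\mathit{Goal}}
\newcommand{\St}{\mathit{St}}
\newcommand{\en}{\mathit{en}}
\newcommand{\safe}{\mathit{safe}}
\newcommand{\nxt}{\mathit{next}}

\begin{document}

\title[A Short Correctness Proof of Stubborn Set Reduction]
{A Short Correctness Proof of Stubborn Set Reduction for
Two-Player Reachability Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stubborn sets make it possible to solve a concurrent system's reachability
game without exploring all interleavings of its actions. B{\o}nneland, Jensen,
Larsen, Mu\~{n}iz and Srba proved that their stable stubborn set reductions
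preserve the winner of such a game. We give a short, self-contained proof of
this theorem under the same hypotheses. The number of steps that the controller
needs to force a goal state solves a system of min--max equations, and we check,
one state at a time, that the same numbers solve the equations of the reduced
game. This yields both directions of the theorem at once and invokes each of the
eight stability conditions exactly once. It also shows that a stable reduction
preserves the least depth of a winning strategy.
\end{abstract}

\maketitle

\section{Introduction}

Independent actions of a concurrent system can be executed in many orders, and
a search through all of them quickly becomes infeasible. The stubborn set
method~\cite{Val91} avoids much of this work by exploring only selected actions
in each state. B{\o}nneland, Jensen, Larsen, Mu\~{n}iz and Srba~\cite{BJL21a}
carried the method over to reachability games between a controller and its
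environment. They call a reduction \emph{stable} if it meets eight conditions,
and their main theorem~\cite[Theorem~3.6]{BJL21a} says that a stable reduction
does not change the set of winning states.

Their proof first bounds the depth of winning strategies by K\"onig's lemma.
One induction on the depth then turns a winning strategy of the full game into
one of the reduced game, and a second induction goes the other way. Each
induction distinguishes three kinds of states. The first has to splice
strategies along a reordered run. The second has to refute a hypothetical losing
run, according to whether it reaches a controller action, deadlocks or continues
forever.

Our contribution is a proof in which no strategy is moved between the games.
We assign to each state its rank, the number of steps to the goal when
\emph{both} players play optimally. Ranks are characterised by one equation per
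state. Wherever something is pruned, this equation takes a plain minimum or
maximum over the successors, so it remains true if one optimal action is kept.
To find such an action we follow an optimal run and move its first stubborn
action to the front. The resulting estimate is the same for the two players, up
to the direction of the inequalities. The argument concerns a single stubborn
set and runs of the full game only. It covers infinite state spaces and mixed
states, as the original does, and it proves more: the two games have the same
ranks.

\emph{Related Work.}
The definitions and the theorem are those of~\cite{BJL21a}, which corrects the
conference paper~\cite{BJL19} and was extended to timed games in~\cite{BJL21b}.
We know of no earlier simplification of its proof. The roles of the individual
conditions also come from that proof: it uses \textbf{G1} with \textbf{S} on
controller runs, \textbf{G2} with \textbf{V} on environment runs, and
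\textbf{D} on runs without stubborn actions. What we add is the reduction of the
whole theorem to one local identity, which replaces both inductions and their
strategy constructions.

Moving the first stubborn action of a run to the front is the basic step of
Valmari's theory~\cite{Val91}; see~\cite{NVW21} for a recent exposition. In
optimal planning this step is applied to a cheapest plan, to show that some
cheapest plan begins with a stubborn action~\cite{AWMH12}. Our argument can be
read as a two-player version of that idea. Stubborn sets have also been
developed, under different conditions, for nondeterministic
planning~\cite{WAKW17} and for parity games~\cite{NWWV22}. Ranks are the levels
of the classical attractor construction~\cite{Tho95}, and their equations are the
unit-cost case of those for min-cost reachability games~\cite{BGHM17}. We prove
the little we need about them, so that no result is used without proof.

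\section{Preliminaries}

We begin with the game model of~\cite{BJL21a}.

\begin{defi}[Game Labelled Transition System]
A \emph{game labelled transition system} (GLTS)
$G=(\mathcal{S},A_1,A_2,\to,\Goal)$ consists of a set $\mathcal{S}$ of states,
disjoint finite sets $A_1$ and $A_2$ of actions of player~1 (the controller) and
player~2 (the environment), a transition relation
${\to}\subseteq\mathcal{S}\times A\times\mathcal{S}$ where $A=A_1\cup A_2$, and a
set $\Goal\subseteq\mathcal{S}$. For each $s$ and $a$ there is at most one $t$
with $s\xrightarrow{a}t$.
\end{defi}

We extend the arrow to words $w\in A^*$. If $s\xrightarrow{w}t$ then we write
$s\cdot w$ for $t$. The length of $w$ is $|w|$, and the prefixes of $w$ include
the empty word and $w$ itself. Let $\en(s)$ be the set of actions $a$ for which
$s\cdot a$ exists, and let $\en_i(s)=\en(s)\cap A_i$. The state $s$ is a
\emph{deadlock} if $\en(s)=\emptyset$, a \emph{player~$i$ state} if
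$\emptyset\neq\en(s)\subseteq A_i$, and \emph{mixed} otherwise. A \emph{run} is a
sequence of consecutive transitions. It is \emph{maximal} if it is infinite or
ends in a deadlock.

\begin{defi}[Reduced Game]
A \emph{reduction} $\St$ assigns to each state $s$ a set $\St(s)\subseteq A$ of
\emph{stubborn} actions. We put $\overline{\St(s)}=A\setminus\St(s)$. The
\emph{reduced game} $G_{\St}$ is the GLTS obtained from $G$ by deleting all
transitions $s\xrightarrow{a}t$ with $a\notin\St(s)$.
\end{defi}

\begin{defi}[Winning Strategy]
A \emph{strategy} $\sigma$ selects an action $\sigma(s)\in\en_1(s)$ whenever
$\en_1(s)\neq\emptyset$, and has $\sigma(s)=\bot$ elsewhere. The actions that it
\emph{allows} in $s$ are
\[
\nxt_\sigma(s)=\en_2(s)\cup(\{\sigma(s)\}\setminus\{\bot\}).
\]
It is \emph{winning} at $s$ if every maximal run from $s$ that uses only allowed
actions visits $\Goal$. Its \emph{depth} at $s$ is then the supremum, over these
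runs, of the number of steps before the first visit. A state is \emph{winning}
if some strategy is winning at it.
\end{defi}

Note that $\nxt_\sigma(s)$ is empty only if $s$ is a deadlock. Winning states
can be recognised by local equations, in which $\mathbb{N}$ contains $0$ and
$n+\infty=\infty$.

\begin{defi}[Ranking]
A \emph{ranking} of $G$ is a function
$d:\mathcal{S}\to\mathbb{N}\cup\{\infty\}$ such that for every state $s$
\begin{equation}\label{eq:rank}
d(s)=
\begin{cases}
0 & \text{if } s\in\Goal,\\
\infty & \text{if } s\notin\Goal \text{ and } \en(s)=\emptyset,\\
1+\min\limits_{\sigma}\ \max\limits_{a\in\nxt_\sigma(s)} d(s\cdot a)
  & \text{otherwise.}
\end{cases}
\end{equation}
An action $a\in\en(s)$ is \emph{optimal} in $s$ if $d(s)=1+d(s\cdot a)$.
\end{defi}

Only the value $\sigma(s)$ matters in the last line, so both extrema are over
finite sets. Hence every state that is neither a goal nor a deadlock has an
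optimal action. The last line equals $1+\min_{a\in\en(s)}d(s\cdot a)$ in a
player~1 state and $1+\max_{a\in\en(s)}d(s\cdot a)$ in a player~2 state.

For a run $r\xrightarrow{w}t$ we have
\begin{align}
d(r)&\leq |w|+d(t)
 &&\text{if every step starts in a player~1 state,}\label{eq:up}\\
d(r)&\geq |w|+d(t)
 &&\text{if $w\in A_2^*$ and the run avoids $\Goal$.}\label{eq:down}
\end{align}
It suffices to check this for a single step. There \eqref{eq:up} holds because
$d(r)$ is either $0$ or one plus the minimum over all successors, and
\eqref{eq:down} holds because every strategy allows every enabled player~2
action.

\begin{lem}\label{lem:rank}
Let $G$ be a GLTS. Then
\begin{enumerate}
\item $G$ has a ranking, and
\item for every ranking $d$ of $G$, a state $s$ is winning iff $d(s)<\infty$, and
in that case $d(s)$ is the least depth of a winning strategy at $s$.
\end{enumerate}
\end{lem}
\begin{proof}
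(1): Iterate the right-hand side of~\eqref{eq:rank}, starting from the zero
function. The right-hand side is monotone in $d$, so the iterates are pointwise
nondecreasing. Their limit is a ranking, since adding one and taking finite
minima and maxima commute with such limits.

(2): Let $d(s)<\infty$ and let $\sigma$ make a minimising choice
in~\eqref{eq:rank} wherever the last line applies. A non-goal state of finite
rank is not a deadlock, and each action that $\sigma$ allows there lowers the
rank. So $\sigma$ is winning at $s$ with depth at most $d(s)$.

Conversely, let $\sigma$ be any winning strategy at $s$. In each state $r$ that
is neither a goal nor a deadlock, $\sigma$ allows an action $a$ with
$d(r)\leq 1+d(r\cdot a)$. Follow such actions from $s$. As $\sigma$ is winning,
we reach $\Goal$, for the first time after $n$ steps, say. Then $d(s)\leq n$, so
$d(s)$ is finite and at most the depth of $\sigma$ at $s$.
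\end{proof}

\begin{exa}\label{ex:rank}
Let $A_1=\{a,b\}$, $A_2=\{c\}$ and $\Goal=\{g\}$, with transitions
\[
s\xrightarrow{a}p\xrightarrow{b}g,\qquad
s\xrightarrow{b}q\xrightarrow{a}g,\qquad
p\xrightarrow{c}x .
\]
The deadlock $x$ has rank $\infty$, and so does the mixed state $p$, where
player~2 may execute $c$. Further, $d(g)=0$, $d(q)=1$ and $d(s)=2$. Thus $b$ is
optimal in $s$ and $a$ is not, although the two actions commute.
\end{exa}

Two more notions from~\cite{BJL21a} occur in the stability conditions.

\begin{defi}[Interesting Actions]
A set $A_s(\Goal)\subseteq A$ is \emph{interesting} for $s$ if either
$s\in\Goal$ or every word leading from $s$ to a goal state contains an action
from this set.
\end{defi}

\begin{defi}[Safe Action]
Let $\en_2(s)=\emptyset$. The set $\safe(s)$ of \emph{safe} actions consists of
those $a\in\en_1(s)$ such that, for all $v\in(A_1\setminus\{a\})^*$ for which
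$s\cdot v$ and $s\cdot av$ exist, $\en_2(s\cdot v)=\emptyset$ implies
$\en_2(s\cdot av)=\emptyset$.
\end{defi}

\section{Stable Reduction}

Fix a GLTS $G$ and an interesting set $A_s(\Goal)$ for each state $s$.
Throughout this section, runs, enabled actions and optimal actions are those of
the full game $G$.

\begin{defi}[Stable Reduction Conditions~\cite{BJL21a}]
A reduction $\St$ is \emph{stable} if the following hold in each state $s$.
\begin{itemize}
\item[\textbf{I}] If $s$ is mixed then $\en(s)\subseteq\St(s)$.
\item[\textbf{W}] If $w\in\overline{\St(s)}^*$, $a\in\St(s)$ and
  $s\xrightarrow{wa}t$ then $s\xrightarrow{aw}t$.
\item[\textbf{R}] $A_s(\Goal)\subseteq\St(s)$.
\item[\textbf{G1}] If $\en_2(s)=\emptyset$, $w\in\overline{\St(s)}^*$ and
  $s\xrightarrow{w}t$ then $\en_2(t)=\emptyset$.
\item[\textbf{G2}] If $\en_1(s)=\emptyset$, $w\in\overline{\St(s)}^*$ and
  $s\xrightarrow{w}t$ then $\en_1(t)=\emptyset$.
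\item[\textbf{S}] $\en_1(s)\subseteq\St(s)$ or
  $\en_1(s)\cap\St(s)\subseteq\safe(s)$.
\item[\textbf{V}] If some word in $A_2^*$ leads from $s$ to a goal state then
  $\en_2(s)\subseteq\St(s)$.
\item[\textbf{D}] If $\en_2(s)\neq\emptyset$ then some $a\in\en_2(s)\cap\St(s)$
  is enabled in every state reachable from $s$ by a word in
  $\overline{\St(s)}^*$.
\end{itemize}
\end{defi}

The proof consists of two lemmas. The first says that when a stubborn action
$a$ is moved to the front of a run $s\xrightarrow{wa}t$, the number
$1+d(s\cdot a)$ lies between $d(s)$ and $|wa|+d(t)$.

\begin{lem}[Exchange]\label{lem:exchange}
Let $d$ be a ranking of $G$, $\St$ a stable reduction and $s$ a state with
$\en(s)\nsubseteq\St(s)$. Let $s\xrightarrow{wa}t$ where
$w\in\overline{\St(s)}^*$ and $a\in\St(s)$. Then $a\in\en(s)$ and
\begin{enumerate}
\item $d(s)\leq 1+d(s\cdot a)\leq |wa|+d(t)$ if $s$ is a player~1 state,
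\item $d(s)\geq 1+d(s\cdot a)\geq |wa|+d(t)$ if $s$ is a player~2 state.
\end{enumerate}
\end{lem}
\begin{proof}
Condition~\textbf{W} gives the run
\[
\rho:\quad s\xrightarrow{a}s\cdot a\xrightarrow{w}t .
\]

(1): By Condition~\textbf{G1} we have $\en_2(s\cdot v)=\emptyset$ for every
prefix $v$ of $w$, so $wa\in A_1^*$. Since $\en_1(s)\nsubseteq\St(s)$, the action
$a$ is safe by Condition~\textbf{S}. Being stubborn, it does not occur in $w$, so
$\en_2(s\cdot av)=\emptyset$ for every prefix $v$ of $w$. Hence every step of
$\rho$ starts in a player~1 state. Apply~\eqref{eq:up} to the two parts
of~$\rho$.

(2): By Condition~\textbf{G2} we have $\en_1(s\cdot v)=\emptyset$ for every
prefix $v$ of $w$, so $wa\in A_2^*$. Since $\en_2(s)\nsubseteq\St(s)$, the run
$\rho$ avoids $\Goal$ by Condition~\textbf{V}. Apply~\eqref{eq:down} to the two
parts of~$\rho$.
\end{proof}

The second lemma applies this to a run of optimal actions, for which the two
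bounds coincide.

\begin{lem}[Ranking Preservation]\label{lem:preserve}
Let $\St$ be a stable reduction. Every ranking $d$ of $G$ is a ranking of
$G_{\St}$.
\end{lem}
\begin{proof}
We check Equation~\eqref{eq:rank} for $G_{\St}$ at a state $s$. If $s\in\Goal$
or $\en(s)\subseteq\St(s)$ then it is the same equation as for $G$. Otherwise $s$
is a player~1 or a player~2 state by Condition~\textbf{I}. It is then enough to
find an optimal action in $\St(s)$: if one is kept, $s$ belongs to the same
player in $G_{\St}$, and the minimum or maximum over its successors is unchanged.

Starting from $s$, follow optimal actions until a goal or a deadlock is reached,
or forever. Call this run $\pi$. Every finite prefix $u$ of its action sequence
satisfies
\begin{equation}\label{eq:tight}
d(s)=|u|+d(s\cdot u).
\end{equation}

\emph{Case (1): $\pi$ uses an action from $\St(s)$.}
Let $a$ be the first such action and $w$ the word preceding it.
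By~\eqref{eq:tight} with $u=wa$, the outer terms in Lemma~\ref{lem:exchange} are
equal. So $d(s)=1+d(s\cdot a)$, and $a$ is optimal in $s$.

\emph{Case (2): $\pi$ uses no action from $\St(s)$.}
By Condition~\textbf{R} the run avoids $\Goal$. It is therefore infinite or ends
in a deadlock of rank $\infty$, and either way~\eqref{eq:tight} gives
$d(s)=\infty$.

If $s$ is a player~1 state then all its successors have rank $\infty$. The
right-hand side of~\eqref{eq:rank} for $G_{\St}$ is then $\infty$, as required,
whether or not any of them is kept.

If $s$ is a player~2 state, take the action $a\in\St(s)$ given by
Condition~\textbf{D}. It is enabled in every state of $\pi$, so $\pi$ is
infinite. Lemma~\ref{lem:exchange}(2) gives $d(s\cdot a)\geq|w|$ for every finite
prefix $w$ of the action sequence of $\pi$. So $d(s\cdot a)=\infty$, and $a$ is
optimal in $s$.
\end{proof}

The main theorem is now immediate. Its first assertion
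is~\cite[Theorem~3.6]{BJL21a}.

\begin{thm}[Strategy Preservation for GLTS]\label{thm:main}
Let $G$ be a GLTS and $\St$ a stable reduction. Then $G$ and $G_{\St}$ have the
same winning states. Moreover, at each winning state the least depth of a winning
strategy is the same in both games.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:rank}(1) and Lemma~\ref{lem:preserve}, the two games have a
common ranking. Apply Lemma~\ref{lem:rank}(2) to each of them.
\end{proof}

\begin{rem}
The side conditions of~\eqref{eq:up} and~\eqref{eq:down} explain why
Conditions~\textbf{S} and~\textbf{V} are present. A reordered run of player~1
may let the opponent intervene. This happens in Example~\ref{ex:rank}, where the
choice $\St(s)=\{a\}$ violates only~\textbf{S} and raises the rank of $s$ from
$2$ to $\infty$. A reordered run of player~2 may pass through a goal. To see this
in the same example, delete $c$, give $a$ and $b$ to player~2, and let
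$\Goal=\{p\}$. Now $\St(s)=\{a\}$ violates only~\textbf{V} and lowers the rank of
$s$ from $\infty$ to $1$. In both games we take $A_s(\Goal)=\{a\}$ and make all
actions stubborn in the other states. The second game is the counterexample of
Neele reported in~\cite[Remark~3.7]{BJL21a}.
\end{rem}

The same proof gives the variant for games without mixed
states~\cite[Theorem~3.8]{BJL21a}.

\begin{thm}[Strategy Preservation for Non-Mixed GLTS]
If $G$ has no mixed states then the conclusions of Theorem~\ref{thm:main} hold
for every reduction that satisfies the seven conditions other than~\textbf{S}.
\end{thm}
\begin{proof}
We used Condition~\textbf{S} only in Lemma~\ref{lem:exchange}(1), to show that
every step of $\rho$ starts in a player~1 state. Without mixed states this
already follows from $aw\in A_1^*$.
\end{proof}

\section{Conclusion}

We derived the correctness of stable reductions from the fact that the ranks of
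the full game satisfy the equations of the reduced game. Conditions \textbf{W},
\textbf{G1}, \textbf{S}, \textbf{G2} and \textbf{V} give the exchange
inequalities, and Conditions \textbf{I}, \textbf{R} and \textbf{D} turn them into
the equation at each state. Since the conditions are unchanged, the proof applies
to any construction of stable reductions, such as the one proposed for Petri net
games in~\cite{BJL21a}. It shows in addition that searching the reduced game
costs the controller nothing in the worst-case number of steps to the goal. A
natural next question is whether the timed reduction of~\cite{BJL21b} can be
treated in the same way.

\end{document}
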